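\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Wegner estimate and the density of states of binary alloys\\
with slowly varying single site potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Wegner estimate, linear in the volume and in the length of the energy interval, for alloy type Schr\"odinger operators whose coupling constants have an arbitrary non-degenerate bounded distribution. Bernoulli variables are allowed. The single site potential has to vary slowly and to decay at most exponentially, and it may change sign. The estimate holds in every dimension $d\ge2$, at all energies and for every strength of the disorder. Hence such binary alloys have a locally bounded density of states. For the discrete model we also give conditions under which the density of states is infinitely differentiable. The proofs use no information on localization.
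\end{abstract}

{\bfseries Keywords:} density of states, Wegner estimate, Bernoulli disorder, indefinite single site potential, Peierls argument

\section{Binary alloys and Wegner's estimate}

Let $d\ge2$. On $L^2(\RR^d)$ we consider the alloy type operator
\begin{equation}\label{model}
H_\omega=-\Delta+V_0+V_\omega,\qquad V_\omega(x)=\sum_{k\in\ZZ^d}\omega_k\,u(x-k),
\end{equation}
with a real, bounded, $\ZZ^d$-periodic background $V_0$. The coupling constants $\omega_k$ are independent with a common law $\mu$. All we assume about $\mu$ is that \emph{its support is compact and contains at least two points}. An alloy made of two kinds of atoms corresponds to a two-point support.

We write the single site potential as
\begin{equation}\label{u}
u(x)=\lambda R^{-d/2}\,U(x/R),\qquad \lambda>0,\quad R\ge1 .
\end{equation}
Thus $R$ is its range in units of the lattice spacing, and $\lambda$ is the size of the fluctuations of $V_\omega$. Throughout, $|\cdot|$ denotes the maximum norm on $\RR^d$. We call the profile $U\colon\RR^d\to\RR$ \emph{admissible} if there are an integrable function $w>0$ with $w(0)=1$, a number $M\ge1$, a finite set $\Gamma\subset\RR^d$ and real numbers $\alpha_j$ such that, for all $x,y$ with $|x-y|\le1$,
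\begin{gather}
w(x)\le e^{M|x-y|}\,w(y),\tag{A1}\label{A1}\\
|U(x)|\le M\,w(x),\qquad |U(x)-U(y)|\le M|x-y|\,w(x),\tag{A2}\label{A2}\\
\sum_{j\in\Gamma}\alpha_j\,U(x-j)\ge w(x).\tag{A3}\label{A3}
\end{gather}
Then \eqref{A1} holds for all $x,y$, the function $w$ is continuous and vanishes at infinity, and $V_\infty:=\sup_\omega\|V_0+V_\omega\|_\infty$ is finite. Unless stated otherwise, constants $c,C$ depend only on $d,\mu,M,\Gamma$ and $\alpha$.

Let $H^l_\omega$ be the operator \eqref{model} on $\Lambda_l=\,]-l/2,l/2[^d$ with Dirichlet, Neumann or periodic boundary conditions, and let $P^l_\omega(\cdot)$ be its spectral projections.

\begin{thm}[Wegner estimate]\label{wegner}
Let $U$ be admissible. There are constants $R_0$ and $C$ such that for all $R\ge R_0$, $\lambda>0$, $l\in\NN$, $E\in\RR$ and $\epsilon\ge0$
\begin{equation}\label{W}
\EE\big[\Tr P^l_\omega([E-\epsilon,E])\big]\le\frac{C}{\lambda}\,(1+|E|+V_\infty)^{d/2}\,\epsilon\,l^d .
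\end{equation}
\end{thm}

The threshold $R_0$ does not depend on the energy, on $\lambda$ or on $V_0$.

\begin{rem}\label{examples}
A positive integrable $U$ with Lipschitz logarithm is admissible, with $w=U/U(0)$ and $\Gamma=\{0\}$. So there is $\delta_0=\delta_0(d,\mu)>0$ such that the theorem covers every positive integrable $u$ with
\[
|\log u(x)-\log u(y)|\le\delta_0|x-y| .
\]
Examples are all positive multiples of $e^{-|x|/R}$ and of $(1+|x|/R)^{-\beta}$, $\beta>d$, for large $R$. Profiles of changing sign are admissible if they have a non-zero integral and a power tail of the same sign as that integral, see Example \ref{sign}. Compactly supported profiles are never admissible, so the standard Anderson--Bernoulli model is not covered.
\end{rem}

Section \ref{dos} states the results on the density of states and compares them with the literature. Theorem \ref{wegner} is proved in Sections \ref{reduction}--\ref{contours}. Section \ref{general} discusses the scope of the method, and Section \ref{smooth} establishes smoothness.

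\section{Density of states and earlier results}\label{dos}

The integrated density of states (IDS) of \eqref{model} is the distribution function $N$ which satisfies $N(E)=\lim_{l\to\infty}l^{-d}\,\EE[\Tr P^l_\omega(]-\infty,E[)]$ at its points of continuity. Letting $l\to\infty$ in \eqref{W} gives the following.

\begin{thm}[Density of states]\label{lipschitz}
In the situation of Theorem \ref{wegner} the IDS is locally Lipschitz continuous on $\RR$. The density of states exists, and $\frac{dN}{dE}\le C\lambda^{-1}(1+|E|+V_\infty)^{d/2}$ for almost every $E$.
\end{thm}

More can be said about the discrete operator $h_\omega=-\Delta_{\rm disc}+V_\omega$ on $\ell^2(\ZZ^d)$, where $V_\omega$ is restricted to the lattice. Its IDS is $N(E)=\EE\langle\delta_0,\chi_{]-\infty,E[}(h_\omega)\delta_0\rangle$.

\begin{thm}[Smoothness]\label{smoothness}
Let $U$ be admissible and let $N$ be the IDS of $h_\omega$.
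\begin{enumerate}
\item[(a)] Suppose that $d\ge3$, or that $w(x)=(1+|x|)^{-\beta}$. There is $R_0$ such that $N\in C^\infty(\RR)$ whenever $R\ge R_0\max(1,1/\lambda)$.
\item[(b)] Suppose that $d=2$ and $p\in\NN$. There is $R_0(p)$ such that $N\in C^p(\RR)$ whenever $R\ge R_0(p)\max(1,1/\lambda)$.
\end{enumerate}
\end{thm}

Both theorems allow weak disorder and all energies. They therefore include the regime in which one expects extended states and mobility edges for $d\ge3$.

Estimates of the form \eqref{W} go back to Wegner \cite{We}. Their known proofs take the regularity of $N$ from that of $\mu$. For $u\ge0$ the definitive result is that of Combes, Hislop and Klopp \cite{CHK}, where $\epsilon$ is replaced by the concentration function of $\mu$. Veseli\'c \cite{V02} proved \eqref{W} at all energies for a class of indefinite $u$, assuming that $\mu$ has a density in $W^1_1$. His method was developed in \cite{KV,V10,LPTV}, and the idea behind \eqref{A3}, that translates of $u$ should combine to a positive function, comes from these papers. For general indefinite $u$ near spectral edges see \cite{Kl,HK}. None of these results gives even continuity of $N$ if $\mu$ has an atom.

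For Bernoulli disorder in one dimension $N$ is H\"older continuous, but at large disorder it is not Lipschitz and has a singular part \cite{ST,CKM}. Bourgain \cite{B14} proved differentiability for certain small algebraic couplings. For $d\ge2$ the bounds valid at all energies are the logarithmic ones of Craig and Simon \cite{CS} and, in the continuum for $d\le3$, of Bourgain and Klein \cite{BKl}. The proofs of localization for singular disorder \cite{B04,BKe,GK,DS,LZ,LLZ} contain substitutes for Wegner's estimate. These are much weaker than \eqref{W} and are confined to spectral edges. Higher regularity of $N$ is known for smooth $\mu$ at large disorder and in the region of localization \cite{BCKP,DKM}.

The closest earlier work is on potentials with tails. Bourgain \cite{B04} used an exponential tail to treat Bernoulli couplings near the spectral edge. Chulaevsky \cite{Ch1,Ch2} put forward smoothness of the IDS as a general consequence of infinite range, without a condition of slow variation. The estimates of his that we know concern the law of $V_\omega(x)$ and the IDS of a fixed box, which is regularized by the couplings outside the box. That effect weakens as the box grows, whereas \eqref{W} is uniform in $l$.

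Our proof rests on the following observation. As a function of $\omega$, the propagator $e^{itH_\omega}$, $t\ge0$, contains only frequencies $\xi_k=\int u(y-k)\,\rho(dy)$ with a \emph{positive} measure $\rho$. This positivity is familiar from the Lloyd model and is also used in \cite{DFS}. Averaging over a discrete law does not damp large frequencies. But if $\rho$ has a large mass near the origin, then on every route to infinity the frequencies must pass through an intermediate range, in which they are damped. The places where this happens form a closed surface, and we sum over such surfaces by a Peierls argument in a Banach algebra of Fourier transforms.

\section{From the eigenvalue count to the characteristic functional}\label{reduction}

We move the mean of $V_\omega$ into $V_0$ and assume from now on that $\EE[\omega_0]=0$. Let $\cC$ be the cone of finitely supported positive measures on $\RR^d$. We write $\rho(W)=\int W\,d\rho$ and define
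\[
\Phi(\rho)=\EE\big[e^{i\rho(V_\omega)}\big],\qquad\rho\in\cC .
\]
Let $\cW$ be the space of bounded continuous real functions on $\RR^d$, with the $\sigma$-algebra generated by point evaluations. For $\Psi\colon\cC\to\CC$ let $\|\Psi\|\in[0,\infty]$ be the infimum of the total variations of all complex measures $\nu$ on $\cW$ with
\[
\Psi(\rho)=\int e^{i\rho(W)}\,\nu(dW)\quad\text{for all }\rho\in\cC .
\]
Convolution of measures shows that $\|\Psi_1\Psi_2\|\le\|\Psi_1\|\,\|\Psi_2\|$. The norm is also countably subadditive on pointwise convergent series.

If $g\colon\RR^n\to\CC$ is the Fourier transform of a complex measure, let $\|g\|_A$ be the total variation of that measure. It is finite for $g\in C_c^\infty$, and it is invariant under translations and dilations of $g$. For $W_1,\dots,W_n\in\cW$ we have
\begin{equation}\label{cutoff}
\big\|\,\rho\mapsto g(\rho(W_1),\dots,\rho(W_n))\,\big\|\le\|g\|_A .
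\end{equation}
For $x\in\RR^d$ we introduce the linear functionals
\[
m_x(\rho)=\lambda\int w(y/R-x)\,\rho(dy),\qquad f_x(\rho)=\lambda\int U(y/R-x)\,\rho(dy).
\]

\begin{prp}\label{main}
There are $R_0$ and $C$ such that $\|(1+m_0)^2\,\Phi\|\le C$ for all $R\ge R_0$ and $\lambda>0$.
\end{prp}

This is proved in the next two sections. We first show how it controls the resolvent. Put $W_0=\lambda w(\cdot/R)$, so that $m_0(\rho)=\rho(W_0)$.

\begin{prp}\label{resolvent}
Let $R\ge R_0$. Let $X$ be an open subset of $\RR^d$ or a subset of $\ZZ^d$, and let $H_0$ be any non-random self-adjoint operator on $L^2(X)$. Then for $\im z<0$
\[
\big\|\EE\big[W_0^{1/2}(H_0+V_\omega-z)^{-1}W_0^{1/2}\big]\big\|\le C .
\]
\end{prp}

\begin{proof}
Let $\nu$ represent $(1+m_0)^2\Phi$ with total variation at most $C$. Since $(1+m)^{-2}=\int_0^\infty ye^{-y}e^{-ym}\,dy$ for $m\ge0$,
\begin{equation}\label{mixture}
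\EE[F(V_\omega)]=\int\nu(dW)\int_0^\infty ye^{-y}\,F(W+iyW_0)\,dy
\end{equation}
holds for $F(Z)=e^{i\rho(Z)}$, $\rho\in\cC$. All potentials $Z$ occurring here are bounded and satisfy $\im Z\ge0$.

Fix $t>0$, $n\in\NN$, $\tau=t/n$ and $\phi\in L^2(X)$. If $T$ has finite rank, then $F(Z)=\langle\phi,(e^{i\tau Z}T)^n\phi\rangle$ is the integral of $e^{i\tau(Z(x_1)+\dots+Z(x_n))}$ against a function in $L^1(X^n)$. So \eqref{mixture} holds for this $F$, by Fubini's theorem. Let $T$ tend strongly to $e^{i\tau H_0}$ through contractions, and then let $n\to\infty$. Trotter's formula and dominated convergence give \eqref{mixture} for $F(Z)=\langle\phi,e^{it(H_0+Z)}\phi\rangle$. A Laplace transform in $t$ gives it for $F(Z)=\langle\phi,(H_0+Z-z)^{-1}\phi\rangle$.

If $\psi=(H_0+W+iyW_0-z)^{-1}W_0^{1/2}\phi$, then taking imaginary parts yields $y\|W_0^{1/2}\psi\|^2\le\|W_0^{1/2}\psi\|\,\|\phi\|$. Hence
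\[
\|W_0^{1/2}(H_0+W+iyW_0-z)^{-1}W_0^{1/2}\|\le1/y .
\]
Inserting this into \eqref{mixture} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wegner}]
We may assume $\epsilon>0$. Let $I=[E-\epsilon,E]$. We have $\chi_I(x)\le2\epsilon^2/((x-E)^2+\epsilon^2)$, and $W_0\ge\lambda e^{-M}$ on $\Lambda_2$. Proposition \ref{resolvent} with $z=E-i\epsilon$ therefore gives
\begin{equation}\label{local}
\EE\langle\phi,P^l_\omega(I)\phi\rangle\le C\epsilon/\lambda
\end{equation}
for all unit vectors $\phi$ supported in $\Lambda_2$. As $V_\omega$ is stationary and $X,H_0$ were arbitrary, \eqref{local} holds for unit vectors supported in any cube of side one.

Split $\Lambda_l$ into $(nl)^d$ cubes of side $1/n$, where $n=\lceil(1+|E|+V_\infty)^{1/2}\rceil$. Let $\Pi$ project onto the functions which are constant on each of them. A normalized eigenfunction $\psi$ with eigenvalue in $I$ has $\|\nabla\psi\|^2\le|E|+V_\infty$. Poincar\'e's inequality gives $\|\psi-\Pi\psi\|^2\le(\pi n)^{-2}\|\nabla\psi\|^2\le\frac12$. Thus $\Tr P^l_\omega(I)\le2\Tr(\Pi P^l_\omega(I))$. Now apply \eqref{local} to the normalized indicator functions of the small cubes.
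\end{proof}

\section{Damping of intermediate frequencies}\label{damping}

Let $\hat\mu(\xi)=\EE[e^{i\xi\omega_0}]$ and $\xi_k(\rho)=\rho(u(\cdot-k))=R^{-d/2}f_{k/R}(\rho)$. For $K\subset\ZZ^d$ set $\Phi_K=\prod_{k\in K}\hat\mu(\xi_k)$, so that $\Phi=\Phi_{\ZZ^d}$. Each $\Phi_K$ is represented by a probability measure, whence $\|\Phi_K\|\le1$.

Since $\rho$ is positive, we can integrate \eqref{A1}--\eqref{A3}. On $\cC$ we obtain
\begin{gather}
m_x\le e^{M|x-x'|}\,m_{x'},\label{harnack}\\
|f_x|\le Mm_x,\qquad|f_x-f_{x'}|\le M|x-x'|\,m_x\quad\text{if }|x-x'|\le1,\label{lip}\\
\sum_{j\in\Gamma}\alpha_j f_{x+j}\ge m_x .\label{lower}
\end{gather}

Fix non-negative functions $\chi,\theta\in C_c^\infty(\RR)$ with
\[
\chi+\theta\le1,\qquad\chi+\theta=1\text{ on }[0,e^M],\qquad\chi=0\text{ on }[1,\infty[,\qquad\supp\theta\subset[\tfrac12,2e^M].
\]
For a threshold $s\ge1$ and $q\in\ZZ^d$ we put $\theta_q=\theta(m_q/s)$ and $\chi_q=\chi(m_q/s)$. The index $q$ labels a cell of side $R$ centred at $Rq$.

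\begin{lem}\label{cells}
For every $\delta>0$ there are $s\ge1$ and $R_1$ such that for all $R\ge R_1$, $\lambda>0$ and finite $A\subset\ZZ^d$
\[
\Big\|\Phi\prod_{q\in A}\theta_q\Big\|\le\delta^{|A|}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: one coupling constant.} We claim that there is $c_0\in\,]0,1]$ with the following property. If $0<|\xi^*|\le c_0$, then on the interval $|\xi-\xi^*|\le c_0|\xi^*|$ the function $\hat\mu$ coincides with a function $h$ satisfying
\begin{equation}\label{h}
\|h\|_A\le\exp(-c_0|\xi^*|^2).
\end{equation}
This is a quantitative form of the classical localization step in Wiener's lemma. Let $v>0$ be the variance of $\mu$. Then $|\hat\mu'(\xi)|\le v|\xi|$, and $|\hat\mu(\xi)|\le1-v\xi^2/4$ for small $\xi$. Take $\zeta\in C_c^\infty(]-2,2[)$ equal to $1$ on $[-1,1]$, put $r=c_0|\xi^*|$ and
\[
h(\xi)=\hat\mu(\xi^*)+\big(\hat\mu(\xi)-\hat\mu(\xi^*)\big)\,\zeta\big((\xi-\xi^*)/r\big).
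\]
As a function of $(\xi-\xi^*)/r$, the second summand is supported in $[-2,2]$ and has $C^1$-norm at most $Cvr|\xi^*|$. By the Cauchy--Schwarz inequality and Plancherel's theorem its $A$-norm obeys a bound of the same form. Hence $\|h\|_A\le1-v|\xi^*|^2(\frac14-Cc_0)$, with $C$ independent of $c_0$. This gives \eqref{h} for small $c_0$.

\emph{Step 2: one cell.} Let $J=1+\max_{j\in\Gamma}|j|$ and $K_q=\{k\in\ZZ^d:|k/R-q|\le J\}$. We show that
\begin{equation}\label{onecell}
\|\theta_q\Phi_{K_q}\|\le Ce^{-cs^2}\quad\text{for }R\ge R_1(s).
\end{equation}
Suppose that $\theta_q(\rho)\neq0$. By \eqref{harnack}--\eqref{lower} we have $m_{q+j}\le Cs$ for $j\in\Gamma$, and the vector $b(\rho)=(f_{q+j}/s)_{j\in\Gamma}$ lies in the compact set
\[
\mathcal K=\Big\{b\in\RR^\Gamma:\ \max_j|b_j|\le C_1,\ \sum_j\alpha_jb_j\ge\tfrac12\Big\}.
\]
Every point of $\mathcal K$ has a coordinate of modulus at least $c_1=(2\sum_j|\alpha_j|)^{-1}$.

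Let $\eta\in\,]0,1]$. Choose finitely many points $b^{(i)}\in\mathcal K$ and functions $g_i\in C_c^\infty(\RR^\Gamma)$, supported within distance $\eta$ of $b^{(i)}$, with $\sum_ig_i=1$ on $\mathcal K$. For each $i$ pick $j=j(i)$ with $|b^{(i)}_j|\ge c_1$, and let
\[
L_i=\{k\in\ZZ^d:|k/R-q-j|\le\eta\}\subset K_q .
\]
If $\theta_q\,g_i(b)\ne0$ and $k\in L_i$, then \eqref{lip} gives $|f_{k/R}/s-b^{(i)}_j|\le C\eta$. We fix $\eta$ so that $C\eta\le c_0c_1$. This choice and the functions $g_i$ do not depend on $s$, $R$, $\lambda$ or $q$. With $\xi^*=sR^{-d/2}b^{(i)}_j$ we then have $|\xi_k-\xi^*|\le c_0|\xi^*|$.

For $R\ge R_1(s)$ we also have $|\xi^*|\le c_0$ and $|L_i|\ge(\eta R)^d$. Let $h_i$ be the function of Step 1 for this $\xi^*$. On the whole cone $\cC$,
\[
\theta_q\Phi_{K_q}=\sum_i\theta_q\,g_i(b)\,\Phi_{K_q\setminus L_i}\prod_{k\in L_i}h_i(\xi_k).
\]
By \eqref{cutoff} and \eqref{h} the norm of the right side is at most $\|\theta\|_A\sum_i\|g_i\|_A\exp(-c_0c_1^2\eta^ds^2)$. This is \eqref{onecell}.

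\emph{Step 3: many cells.} Select $A'\subset A$ with mutual distances larger than $2J$ and $|A'|\ge(4J+1)^{-d}|A|$. The sets $K_q$, $q\in A'$, are disjoint. Therefore
\[
\Big\|\Phi\prod_{q\in A}\theta_q\Big\|\le\|\theta\|_A^{|A\setminus A'|}\,\big(Ce^{-cs^2}\big)^{|A'|},
\]
which is at most $\delta^{|A|}$ if $s$ is large.
\end{proof}

\section{Summation over contours}\label{contours}

In $\ZZ^d$, \emph{connected} refers to the nearest neighbour graph, and \emph{$*$-connected} to the graph in which $q,q'$ are joined if $|q-q'|=1$. The exterior boundary of a finite set $S$ consists of the nearest neighbours of $S$ from which a nearest neighbour path runs to infinity outside $S$. We use the following fact, see \cite{DP} and \cite[Lemma 2]{Ti}: \emph{for $d\ge2$ the exterior boundary of a finite connected subset of $\ZZ^d$ is $*$-connected.}

A \emph{contour} is a finite $*$-connected set $\gamma$ which contains a point $q$ with $|q|\le|\gamma|$. There are at most $C^n$ contours with $n$ points. Every finite $*$-connected set containing a contour is itself a contour.

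The set $\cV$ in the next lemma will be $\{0\}$ in this section. The general case is needed in Section \ref{smooth}.

\begin{lem}\label{geometry}
Let $\rho\in\cC$, and let $\cV\subset\ZZ^d$ be finite and connected with $0\in\cV$. Then
\[
\cM=\{q\in\ZZ^d:s<m_q\le e^Ms\}\cup\{q\in\cV:m_q\le e^Ms\}
\]
contains a contour $\gamma$ with the following properties.
\begin{enumerate}
\item[(i)] $|\cV|\le|\gamma|^d$.
\item[(ii)] If $q\in\cV$, $r\in\NN$ and $m_{q'}>e^Ms$ for all $q'$ with $|q'-q|\le r$, then $|\gamma|\ge r^{d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $w$ vanishes at infinity, $\mathcal H=\{q:m_q>e^Ms\}$ is finite. Let $O$ be the infinite connected component of $\ZZ^d\setminus\mathcal H$, and let $S_1,S_2,\dots$ be the connected components of the finite set $\ZZ^d\setminus O$. All nearest neighbours of $S_i$ outside $S_i$ lie in $O$. They form the exterior boundary $\partial S_i$, which is $*$-connected. A point of $S_i$ adjacent to $O$ belongs to $\mathcal H$. By \eqref{harnack} it follows that $s<m_q\le e^Ms$ on $\partial S_i$.

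For $q\in\cV$ let $\gamma(q)=\{q\}$ if $q\in O$, and $\gamma(q)=\partial S_i$ if $q\in S_i$. If $q,q'\in\cV$ are nearest neighbours, then $\gamma(q)$ and $\gamma(q')$ intersect or are adjacent. Hence $\gamma=\bigcup_{q\in\cV}\gamma(q)$ is a $*$-connected subset of $\cM$.

Every coordinate half-line starting in $S_i$ meets $\partial S_i$. So the smallest axis-parallel box containing $\gamma$ contains $\cV$. Its sides have at most $|\gamma|$ points. This proves (i) and, as $0\in\cV$, shows that $\gamma$ is a contour. In case (ii) the cube of radius $r$ about $q$ lies in one $S_i$, and each of the $(2r+1)^{d-1}$ lines through it in a fixed coordinate direction meets $\partial S_i\subset\gamma$.
\end{proof}

For $n\in\NN$ let $\cA_n$ be the family of non-empty finite sets $A\subset\ZZ^d$ all of whose $*$-components are contours with at least $n$ points. Write $c(A)$ for the number of these components, and $\partial^*A$ for the set of points at distance exactly one from $A$. Note that $|A|+|\partial^*A|\le3^d|A|$. For every $\kappa>0$ and all sufficiently small $\delta_1>0$,
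\begin{equation}\label{entropy}
\sum_{A\in\cA_n}\delta_1^{|A|}\le\exp\Big(\sum_{n'\ge n}(C\delta_1)^{n'}\Big)-1\le e^{-\kappa n}\qquad(n\in\NN).
\end{equation}

\begin{lem}\label{sieve}
Let $(p_q)_{q\in\ZZ^d}$ be a finitely supported family in $[0,1]$ which equals $1$ on some contour with at least $n$ points. Then
\begin{equation}\label{IE}
1=\sum_{A\in\cA_n}(-1)^{c(A)+1}\prod_{q\in A}p_q\prod_{q\in\partial^*A}(1-p_q).
\end{equation}
\end{lem}

\begin{proof}
Form a random finite set by including each $q$ independently with probability $p_q$. Let $Y$ be the number of its $*$-components which are contours with at least $n$ points. Then $Y\ge1$ almost surely. The product in \eqref{IE} is the probability that every $*$-component of $A$ is a $*$-component of the random set. So \eqref{IE} is the expectation of the identity $1=\sum_{j\ge1}(-1)^{j+1}\binom Yj$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
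Let $\Sigma_n(\rho)$ be the right side of \eqref{IE} with $p_q=\theta_q(\rho)$. Choose $\delta$ so small that \eqref{entropy} holds with $\kappa=2M+1$ and $\delta_1=\delta(1+\|\theta\|_A)^{3^d}$. Take $s$ and $R_0=R_1$ from Lemma \ref{cells}. Then
\[
\|\Phi\Sigma_n\|\le\sum_{A\in\cA_n}\delta^{|A|}(1+\|\theta\|_A)^{|\partial^*A|}\le e^{-(2M+1)n}.
\]
If $m_0>e^{M(n+1)}s$, then $m_q>e^Ms$ for $|q|\le n$, by \eqref{harnack}. Lemma \ref{geometry} with $\cV=\{0\}$ provides a contour with at least $n$ points on which $\theta_q=1$. By Lemma \ref{sieve} we get $\Sigma_n=1$ for such $\rho$.

Take $\zeta_0\in C_c^\infty(\RR)$ equal to $1$ on $[0,e^{2M}]$. For $n\ge1$ let $\zeta_n(x)=\zeta_0(e^{-Mn}x)-\zeta_0(e^{-M(n-1)}x)$. This function vanishes on $[0,e^{M(n+1)}]$, and $\sum_{n\ge0}\zeta_n=1$ on $[0,\infty[$. With $\Sigma_0=1$ we conclude that
\[
(1+m_0)^2\Phi=\sum_{n\ge0}(1+m_0)^2\zeta_n(m_0/s)\;\Phi\Sigma_n\quad\text{on }\cC .
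\]
By \eqref{cutoff} and dilation invariance, $\|(1+m_0)^2\zeta_n(m_0/s)\|\le Cs^2e^{2Mn}$. Hence the norm of the series is at most $Cs^2\sum_ne^{-n}$.
\end{proof}

This completes the proof of Theorems \ref{wegner} and \ref{lipschitz}.

\section{Examples and generalizations}\label{general}

\begin{exa}[Indefinite profiles]\label{sign}
Let $w(x)=(1+|x|)^{-\beta}$ with $\beta>d$. Suppose that $U$ satisfies \eqref{A2}, that $\int U>0$, and that $U/w$ is bounded below by a positive constant outside a compact set. Then $U$ and $-U$ are admissible.

Only \eqref{A3} needs proof. For small $a>0$, cutting off $U-aw$ outside a large ball gives a continuous function $U_0$ with $\int U_0>0$, support in some ball $\{|x|\le r\}$, and $U\ge U_0+aw$. For large $L$ the function $U_L=e^{-r/L}(U_0)_+-e^{r/L}(U_0)_-$ still has a positive integral. Its Riemann sums converge uniformly, so for small $\tau>0$ and all $x$
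\[
\sum_{j\in\tau\ZZ^d}e^{-|j|/L}\,U_0(x-j)\ge e^{-|x|/L}\sum_{j\in\tau\ZZ^d}U_L(x-j)\ge0 .
\]
Restrict the sum on the left to $\Gamma=\{j\in\tau\ZZ^d:|j|\le J\}$. It is unchanged for $|x|\le J-r$, vanishes for $|x|>J+r$, and is at least $-C'e^{-J/L}$ in between, with $C'$ independent of $J$. For large $J$ we obtain
\[
\sum_{j\in\Gamma}e^{-|j|/L}\,U(x-j)\ge aw(x)-C'e^{-J/L}\chi_{\{|x|\le J+r\}}\ge\tfrac a2\,w(x).
\]

In particular every finite sum $U=\sum_ja_jw(\cdot-j)$ with $\sum_ja_j\ne0$ is admissible. These are generalized step functions in the sense of \cite{V02}, built from a $w$ with a tail. The condition $\sum_{j\ne0}|a_j|<|a_0|$ of that paper implies $\sum_ja_j\neq0$.
\end{exa}

\begin{rem}[Other operators]\label{other}
Proposition \ref{resolvent} puts no condition on $H_0$. It allows magnetic fields, non-periodic backgrounds and arbitrary hopping terms. On a finite set $X\subset\ZZ^d$ it gives
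\begin{equation}\label{discrete}
\EE\big[\Tr\chi_I(H_0+V_\omega)\big]\le C\lambda^{-1}|I|\,|X|
\end{equation}
for every interval $I$. The couplings also need not be identically distributed. Step 1 of Lemma \ref{cells} is uniform over uniformly bounded laws whose variances are bounded away from zero.
\end{rem}

\begin{rem}[Frozen distant couplings]
Multi scale analysis for long range potentials uses events which depend on finitely many couplings, see \cite{KSS}. Changing all $\omega_k$ at distance more than $L$ from $\Lambda_l$ moves the eigenvalues of $H^l_\omega$ by at most
\[
\epsilon_L=\diam(\supp\mu)\,\sup_x\sum_{|k-x|>L}|u(x-k)|.
\]
By Theorem \ref{wegner}, the probability that \emph{some} choice of these couplings produces an eigenvalue within distance $\epsilon$ of $E$ is at most $\mathrm{const}\,(\epsilon+\epsilon_L)\,l^d$, for bounded $E$ and $\epsilon$.
\end{rem}

\begin{rem}[Limits of the method]
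Some tail is necessary for \eqref{discrete}. If $u$ and $\mu$ have finite supports, the spectrum of $h_\omega$ lies in a set whose Lebesgue measure is bounded uniformly in $\lambda$. The density of states then cannot be $O(1/\lambda)$. Whether it exists in that case is not decided here. Nor do we treat profiles with zero integral, which violate \eqref{A3}, or the case $d=1$, where two cells suffice to separate the origin from infinity.
\end{rem}

\section{Smoothness}\label{smooth}

We prove Theorem \ref{smoothness} by estimating $\hat N(t)=\int e^{itE}\,dN(E)$. A particle which stays in few cells for a long time creates a large contour as before. The new point is to show that crossing many cells quickly is damped as well.

Up to an additive constant, which does not affect $|\hat N|$, we have $h_\omega=T+V_\omega$. Here $-T$ is the adjacency matrix of $\ZZ^d$ and the couplings are centred. Fix $t>0$. The Dyson series in $T$ defines a finite complex measure on closed nearest neighbour paths $0=x_0,x_1,\dots,x_n=0$ with holding times $t_0+\dots+t_n=t$. The paths with $n$ jumps have total variation at most $(2dt)^n/n!$. We denote integration against this measure by $\langle\cdot\rangle_t$. To a path we attach $\rho=\sum_it_i\delta_{x_i}\in\cC$. For bounded complex $Z$,
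\[
\langle\delta_0,e^{it(T+Z)}\delta_0\rangle=\langle e^{i\rho(Z)}\rangle_t,\qquad\text{so that}\qquad|\hat N(t)|=|\langle\Phi\rangle_t| .
\]

Let $Q_q=\{y\in\ZZ^d:y/R\in q+[-\frac12,\frac12[^d\}$. Put $v_q=1$ if the path visits $Q_q$ and $v_q=0$ otherwise. The set $\cV=\{q:v_q=1\}$ is connected and contains $0$. For $q\ne0$, inserting the factor $1-v_q$ into $\langle\cdot\rangle_t$ amounts to deleting from $T$ all edges which meet $Q_q$.

\begin{lem}\label{speed}
Let $z\ge1$, $R\ge2$ and $\lambda R\ge2de^{3M}sz$. For all finite $B\subset\ZZ^d$ and all $W\in\cW$,
\[
\Big|\Big\langle e^{i\rho(W)}\prod_{q\in B}v_q\,e^{-m_q/s}\Big\rangle_t\Big|\le z\,\big(2z^{-13^{-d}}\big)^{|B|}.
\]
\end{lem}

\begin{proof}
We have $\prod_{q\in B}e^{-m_q/s}=e^{-\rho(G)}$ with $G=\frac\lambda s\sum_{q\in B}w(\cdot/R-q)\ge0$. Choose $B'\subset B$ with $|B'|\ge13^{-d}|B|-1$ whose points have distance at least $7$ from each other and from $0$. Recall that $v_0=1$. For the other $q\in B\setminus B'$ write $v_q=1-(1-v_q)$ and expand. This gives at most $2^{|B|}$ terms of the form
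\begin{equation}\label{alternating}
\pm\sum_{S\subset B'}(-1)^{|S|}\Big\langle\delta_0,\exp\Big(it\Big(h-\sum_{q\in S}D_q\Big)\Big)\delta_0\Big\rangle,\qquad h=T'+W+iG .
\end{equation}
Here $T'$ arises from $T$ by deleting some edges, and $D_q$ is the part of $T'$ on the edges meeting $Q_q$. It suffices to bound \eqref{alternating} in modulus by $z^{-|B'|}$.

For $q\in B'$ put
\[
\eta_q(y)=\min\{1,(|y/R-q|-1)_+\},\qquad X_q=\{y\in\ZZ^d:|y/R-q|\le3\}.
\]
Then $\eta_qD_q=D_q\eta_q=0$. The commutator $[T',\eta_q]$ acts within $\ell^2(X_q)$ and has norm at most $2d/R$. The sets $X_q$ are disjoint, and $\eta_q=1$ at the origin and on $X_{q'}$ for $q'\neq q$.

We adjoin a factor $\CC^2$ with orthonormal basis $e_0,e_1$ for every $q\in B'$. On this factor let $a_qe_1=e_0$ and $a_qe_0=0$. Define on $\ell^2(\ZZ^d)\otimes(\CC^2)^{\otimes B'}$
\[
\mathbf h=h-\sum_{q\in B'}D_q\,a_q^*a_q,\qquad Y=\prod_{q\in B'}(1+z\eta_qa_q).
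\]
Since $a_q^2=0$, we have $Y^{-1}=\prod_q(1-z\eta_qa_q)$, and the support properties just listed give
\[
Y^{-1}\mathbf hY=\mathbf h+z\sum_{q\in B'}[T',\eta_q]\,a_q .
\]
On $X_q$ we have $G\ge\lambda e^{-3M}/s\ge2dz/R$. Hence $Y^{-1}\mathbf hY$ has non-negative imaginary part, and $Y^{-1}e^{it\mathbf h}Y$ is a contraction. Its matrix element between $\delta_0\otimes e_0^{\otimes B'}$ and $\delta_0\otimes e_1^{\otimes B'}$ equals
\[
\big\langle\delta_0\otimes(e_0-ze_1)^{\otimes B'},\ e^{it\mathbf h}\,\delta_0\otimes(e_1+ze_0)^{\otimes B'}\big\rangle .
\]
This is $z^{|B'|}$ times the sum in \eqref{alternating}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smoothness}]
For $t\ge1$ let $r(t)$ be the largest integer $r$ such that $w(y)\le t^{1/3}w(y+x)$ for all $y$ and all $|x|\le r$. By \eqref{A1}, $r(t)\ge\lfloor(\log t)/(3M)\rfloor$. For $w(x)=(1+|x|)^{-\beta}$ we have $r(t)\ge\lfloor t^{1/(3\beta)}\rfloor-1$. Put
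\[
n(t)=\big\lceil\min\{t^{1/(2d)},\,r(t)^{d-1}\}\big\rceil .
\]
We show that for every $\kappa>0$ there are $R_\kappa$ and $C_\kappa$ such that, if $R\ge R_\kappa\max(1,1/\lambda)$,
\begin{equation}\label{decay}
|\hat N(t)|\le C_\kappa\,e^{-\kappa n(t)}\quad\text{for all large }t .
\end{equation}
In case (a) we have $n(t)/\log t\to\infty$, so $\kappa=1$ gives decay faster than any power. In case (b) we take $\kappa>3Mp$. Since $\hat N(-t)=\overline{\hat N(t)}$, the theorem follows by Fourier inversion.

For a given path set $p_q=\theta_q+v_q\chi_q\in[0,1]$. Then $p_q=1$ on the set $\cM$ of Lemma \ref{geometry}. We claim that for large $t$ the contour $\gamma$ of that lemma has at least $n(t)$ points, whatever the path. Suppose that $|\gamma|<t^{1/(2d)}$. By (i), $|\cV|<\sqrt t$. Some $q\in\cV$ then has $\rho(Q_q)\ge\sqrt t$, and so $m_q\ge\lambda e^{-M}\sqrt t$. For $|q'-q|\le r(t)$ and large $t$ this gives $m_{q'}\ge t^{-1/3}m_q>e^Ms$. By (ii), $|\gamma|\ge r(t)^{d-1}$, as claimed.

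We may therefore insert \eqref{IE} into $\langle\Phi\rangle_t$ and obtain
\begin{equation}\label{expansion}
|\hat N(t)|\le\sum_{A\in\cA_{n(t)}}\Big|\Big\langle\Phi\prod_{q\in A}p_q\prod_{q\in\partial^*A}(1-p_q)\Big\rangle_t\Big| .
\end{equation}
To justify the exchange of sum and integral, note that $\rho$ has mass $t$, so that $p_q\ne0$ only within a fixed distance of $\cV$. For a path with $n$ jumps, the number of non-zero terms thus grows at most exponentially in $n$. This is summable against $(2dt)^n/n!$.

Multiplying out the products in \eqref{expansion} gives at most $3^{3^d|A|}$ terms
\[
\pm\Big\langle\Phi\prod_{q\in A_1}\theta_q\prod_{q\in B}v_q\chi_q\Big\rangle_t,\qquad|A_1|+|B|\ge|A| .
\]
Let $\delta>0$ be small. Take $s$ and $R_1$ from Lemma \ref{cells}, and $z\ge1$ with $2z^{-13^{-d}}\le\delta$. Assume that $R\ge\max(2,R_1)$ and $\lambda R\ge2de^{3M}sz$. Write $\chi_q=e^{-m_q/s}\tilde\chi(m_q/s)$, where $\tilde\chi(x)=e^x\chi(x)$ belongs to $C_c^\infty(\RR)$. By Lemma \ref{cells},
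\[
\Big\|\Phi\prod_{q\in A_1}\theta_q\prod_{q\in B}\tilde\chi(m_q/s)\Big\|\le\delta^{|A_1|}\,\|\tilde\chi\|_A^{|B|}.
\]
We represent this function by a measure on $\cW$ and apply Lemma \ref{speed} to each $W$. Every term is then at most $z(C\delta)^{|A_1|+|B|}\le z(C\delta)^{|A|}$. Hence
\[
|\hat N(t)|\le z\sum_{A\in\cA_{n(t)}}\big(3^{3^d}C\delta\big)^{|A|},
\]
with $C$ independent of $\delta$. For small $\delta=\delta(\kappa)$, the bound \eqref{entropy} gives \eqref{decay}.
\end{proof}

\end{document}
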